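\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bP}{\bar\Phi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\title{Sharp Calibration of a Multidimensional Multiscale Statistic with an Arbitrary Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the white noise model $dY=\sqrt n f\,dx+dW$ on $[0,1]^d$, Datta and Sen showed that the multiscale statistic of D\"umbgen and Spokoiny is almost surely finite under $f=0$ if the kernel has bounded Hardy--Krause variation. We prove an integral test that decides, for every square integrable kernel on $[-1,1]^d$ and every monotone threshold, whether the threshold is crossed at arbitrarily small scales. We deduce necessary and sufficient conditions on the kernel for the finiteness of the statistic and of its additive version, the exact constant in the iterated logarithm term, and the logarithmic asymptotics of the tail. We also construct one test that attains the exact sup-norm separation constant over every H\"older class without knowing the smoothness, which answers a question of Datta and Sen. For $d\ge3$ and smoothness at most one, this constant is determined by the boundary of the cube and exceeds the interior constant.
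\end{abstract}

\noindent{\small\emph{MSC:} 62G10, 60G15, 62C20. \emph{Keywords:} Brownian sheet, integral test, multiscale statistic, sharp adaptation.}

\section{Introduction}

Suppose that the data are generated by the $d$-dimensional white noise model
\begin{equation}
dY(x)=\sqrt n\,f(x)\,dx+dW(x),\qquad x\in[0,1]^d,
\end{equation}
where $W$ is a standard Brownian sheet, $n$ is known and $f$ is unknown. A multiscale test of $f=0$ compares kernel averages of the data, at all locations and bandwidths, with thresholds that grow as the bandwidth shrinks. Datta and Sen \cite{DS18}, extending the case $d=1$ of D\"umbgen and Spokoiny \cite{DC01}, proved that one particular family of thresholds works for kernels of bounded Hardy--Krause (HK) variation. This paper answers two questions:
\begin{itemize}
\item[(i)] Exactly which kernels and which thresholds can be used?
\item[(ii)] Can a single test attain the exact separation constant over all H\"older classes?
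\end{itemize}

\subsection{The multiscale statistic with a general kernel}

By a \emph{kernel} we mean any $\psi\in L_2(\R^d)$ that vanishes outside $[-1,1]^d$ and has $\norm\psi=1$. Here $\norm\cdot$ is the $L_2$ norm, and $|\cdot|$ will be the Euclidean norm. For $a=(t,h)$ in $G:=\R^d\times(0,\infty)^d$ put
\[
\psi_a(x):=(h_1\cdots h_d)^{-1/2}\,\psi\Big(\frac{x-t}{h}\Big),\qquad r(a):=2^dh_1\cdots h_d,
\]
with coordinatewise division. Let $\F:=\{a\in G: h_l\le t_l\le1-h_l\text{ for all }l\}$ and $\hat\Psi(a):=\int\psi_a\,dY$. The multiscale statistic and its additive version are
\begin{equation}\label{eq:T}
T(Y,\psi):=\sup_{a\in\F}\frac{|\hat\Psi(a)|-\Gamma(r(a))}{D(r(a))},\qquad
T^\star(Y,\psi):=\sup_{a\in\F}\big\{|\hat\Psi(a)|-\Gamma(r(a))\big\},
\end{equation}
where
\[
\Gamma(r):=(2\log(1/r))^{1/2},\qquad D(r):=(\log(e/r))^{-1/2}\log\log(e^e/r).
\]
To avoid questions of measurability, suprema and crossings refer to rational $a$.

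Theorem 2.1 of \cite{DS18} states that $T(W,\psi)<\infty$ a.s.\ if $\psi$ has bounded HK variation. The journal version \cite{DS21} adds a subexponential tail bound. Our Theorem~\ref{thm:main} removes the regularity hypothesis and makes both conclusions sharp. Let
\[
\omega(\delta):=\sup_{|t|\le\delta}\norm{\psi(\cdot-t)-\psi}.
\]
Then $T(W,\psi)$ is finite if and only if $\omega(\delta)=O(\delta^s)$ for some $s>0$, and $T^\star(W,\psi)$ is finite if and only if $\omega$ satisfies a Dini-type condition. For every kernel we also find the exact limit superior of the ratio in \eqref{eq:T} as $r(a)\to0$. These results come from an integral test, Theorem~\ref{thm:test}, which settles question (i) for all monotone thresholds.

\subsection{Optimality when the smoothness is unknown}

For a H\"older class with known smoothness $\beta$, Theorem 3.1 of \cite{DS18} gives the exact separation constant $c_*$ for signals whose supremum is large away from the boundary. For unknown $\beta\le1$ that paper obtains the optimal rate, and its Section 5 asks whether the constant can be attained as well.

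Theorem~\ref{thm:holder} shows that it can. One sequence of tests is asymptotically minimax for all $\beta>0$ and all radii $L>0$, with the supremum taken over the whole cube. The boundary affects the answer: for $\beta\le1$ the constant on the whole cube is $(2^{d-1}/d)^{\beta/(2\beta+d)}c_*$, which is larger than $c_*$ when $d\ge3$.

\subsection{Literature review and connection to existing works}

The closest statistical results are sufficient conditions. Proksch, Werner and Munk \cite{PWM} use an average H\"older condition, that is, $\omega(\delta)=O(\delta^s)$. They obtain tightness and Gumbel limits with an iterated logarithm correction, for systems of scales that depend on $n$. For rectangles see also \cite{SAC}. Sharpnack \cite{Sh} proves subexponential bounds on a finite range of scales under the same type of condition. The sufficiency half of Theorem~\ref{thm:main}(a) is therefore expected from this work. To our knowledge the necessity half, and parts (b)--(d) for general kernels, are new.

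For the box kernel, the integral test is due to Chung, Erd\H os and Sirao \cite{CES} when $d=1$ and to Orey and Pruitt \cite{OP} in general. Integral tests for other Gaussian processes and fields, such as those in \cite{QW,CL}, assume that the covariance is regularly varying near the diagonal. A general kernel has no such structure.

Our proofs use several classical ideas: Ylvisaker's formula for the density of a Gaussian maximum \cite{Yl}, sojourn times \cite{Be}, entropy bounds for Gaussian tails \cite{Sa,Ta94}, and the Dudley--Fernique criterion for stationary processes \cite{Fe}.

Exact constants for sup-norm testing go back to Lepski and Tsybakov \cite{LT00}. Multiscale tests are known to adapt sharply to $L$ when $\beta$ is fixed; see \cite{DC01,DS18} and, for a recent example, \cite{BR}. Our test combines the usual separation of a convex alternative from the origin \cite{IS} with a weighted Bonferroni correction, a device used for scan statistics in \cite{WP}.

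\subsection{Organization of the paper}

Section~\ref{sec:2} states the results on the null distribution, Section~\ref{sec:3} treats testing, and Section~\ref{sec:4} lists what remains open. The results of Section~\ref{sec:2} are proved in Section~\ref{sec:5}, and Theorem~\ref{thm:holder} is proved in Appendix~\ref{app}.

\section{Multidimensional multiscale statistic with an arbitrary kernel}\label{sec:2}

Extend the white noise to $\R^d$ and put $Z(a):=\int\psi_a\,dW$ for $a\in G$. The set $G$ is a group under $(t,h)(t',h')=(t+ht',hh')$. Its identity is $a_0=(0,\mathbf 1)$ and its left Haar measure is $d\mu=\prod_lh_l^{-2}\,dt\,dh$.

\begin{Def}[Dimension of a kernel]
For $0<\epsilon\le1$ let $B_\epsilon:=\{a\in G:\norm{\psi_a-\psi}\le\epsilon\}$ and $v(\epsilon):=\mu(B_\epsilon)$. The dimension of $\psi$ is
\[
\nu(\psi):=\limsup_{\epsilon\downarrow0}\frac{\log v(\epsilon)}{\log\epsilon}.
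\]
\end{Def}

Thus $v(\epsilon)$ measures the shifts and dilations that move $\psi$ by at most $\epsilon$. Lemma~\ref{lem:geo} below shows that $2d\le\nu(\psi)\le\infty$.

\begin{theorem}\label{thm:main}
Let $\psi$ be any kernel.
\begin{itemize}
\item[(a)] If $\omega(\delta)=O(\delta^s)$ for some $s>0$, then $\nu(\psi)<\infty$ and $T(W,\psi)<\infty$ a.s. Otherwise $\nu(\psi)=\infty$ and $T(W,\psi)=\infty$ a.s.
\item[(b)] If
\begin{equation}\label{eq:dini}
\int_0^{1/2}\frac{\omega(\delta)}{\delta\sqrt{\log(1/\delta)}}\,d\delta<\infty,
\end{equation}
then $T^\star(W,\psi)<\infty$ a.s. Otherwise $Z$ is a.s.\ unbounded on every nonempty open subset of $G$, and so $T^\star(W,\psi)=\infty$ a.s.
\item[(c)] Almost surely,
\[
\lim_{\delta\downarrow0}\ \sup_{a\in\F,\ r(a)\le\delta}\frac{|Z(a)|-\Gamma(r(a))}{D(r(a))}=\Lambda(\psi):=\frac{\nu(\psi)+2d-1}{2\sqrt2}.
\]
\item[(d)] If $\nu(\psi)<\infty$, then $\log\p(T(W,\psi)>x)\sim-\sqrt2\,x\log x$ as $x\to\infty$.
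\end{itemize}
\end{theorem}

Since $\Lambda(\psi)>0$, there is no kernel for which $D$ can be replaced by a function of smaller order. Theorem~\ref{thm:main} will be deduced from a more general statement. Let
\[
K:=[0,1]^d\times[1/2,1]^d\subset G,\qquad q(u):=\p\Big(\sup_{a\in K}Z(a)>u\Big).
\]

\begin{theorem}\label{thm:test}
Let $\psi$ be any kernel, let $g:(0,1]\to[0,\infty)$ be nonincreasing, and put
\[
I(g):=\int_0^{1/2}\frac{(\log(1/r))^{d-1}}{r^2}\,q(g(r))\,dr .
\]
The probability that $|Z(a)|>g(r(a))$ for points $a\in\F$ with arbitrarily small $r(a)$ is $0$ if $I(g)<\infty$, and is $1$ if $I(g)=\infty$.
\end{theorem}

The next two results link $q$ to $v$ and $v$ to $\omega$. We write $\bP$ for the standard normal tail.

\begin{lem}\label{lem:geo}
The set $B_1$ is compact. There is $C=C(\psi)$ such that $v(\epsilon)\le C\epsilon^{2d}$ for $\epsilon\le1$ and, for all small $\delta$,
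\begin{equation}\label{eq:geo}
v\big(C\omega(\delta)\big)\ge\delta^{2d}/C,\qquad v\big(\omega(\delta)/C\big)\le C\delta^{1/4}.
\end{equation}
\end{lem}

\begin{prop}\label{prop:tail}
Let $H(u):=q(u)/\bP(u)$.
\begin{itemize}
\item[(a)] $H$ is nondecreasing, and $\limsup_{u\to\infty}\log H(u)/\log u=\nu(\psi)$.
\item[(b)] Suppose that $\nu(\psi)<\infty$. Then $H(u)\asymp1/v(1/u)$ as $u\to\infty$ if and only if $v$ is doubling, that is, $\sup_{\epsilon\le1/2}v(2\epsilon)/v(\epsilon)<\infty$.
\end{itemize}
\end{prop}

\begin{rem}[Explicit form of the test]\label{rem:explicit}
If $v$ is doubling and $g\ge1$, then $I(g)<\infty$ is equivalent to
\[
\int_0^{1/2}\frac{(\log(1/r))^{d-1}}{r^2}\,\frac{e^{-g(r)^2/2}}{g(r)\,v(1/g(r))}\,dr<\infty .
\]
In particular, if $v(\epsilon)\asymp\epsilon^\nu$, the threshold given for small $r$ by
\[
g(r)^2=2\log(1/r)+(\nu+2d-1)\log\log(1/r)+c\log\log\log(1/r)
\]
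is eventually not crossed if and only if $c>2$.
\end{rem}

\begin{rem}[Examples]\label{rem:ex}
\begin{enumerate}
\item If $\psi\in H^1(\R^d)$, then $\omega(\delta)=O(\delta)$ and Lemma~\ref{lem:geo} gives $v(\epsilon)\asymp\epsilon^{2d}$. So $\Lambda(\psi)=(4d-1)/(2\sqrt2)$. This covers the kernels $(1-|x|^\beta)_+$ with $2\beta+d>2$, after normalization.
\item For the box kernel, $1-\langle\psi_a,\psi\rangle\asymp|a-a_0|$ near $a_0$. So $v(\epsilon)\asymp\epsilon^{4d}$ and $\Lambda(\psi)=(6d-1)/(2\sqrt2)$. This is the case of \cite{OP}.
\item If $\psi$ is bounded and $\norm{\psi(\cdot-t)-\psi}_{L_1}=O(|t|)$, then $\omega(\delta)=O(\delta^{1/2})$ and $2d\le\nu(\psi)\le4d$. This includes every kernel allowed in \cite{DS18}.
\item Let $d=1$ and $\psi(x)\propto x^{-1/2}(\log(e/x))^{-\kappa-1/2}$ on $(0,1]$, with $\kappa>0$. Then $\omega(\delta)\asymp(\log(1/\delta))^{-\kappa}$. So $T$ is infinite, while $T^\star$ is finite exactly when $\kappa>1/2$.
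\end{enumerate}
\end{rem}

\begin{rem}[Doubling can fail]
Let $s=1/(20d)$ and $\psi\propto\sum_m\delta_m^s\chi_m$. Here $\chi_m$ is an $L_2$-normalized dilate of a fixed smooth bump, with width $\delta_m$ and centre $(2^{-m},0,\dots,0)$. If $\delta_m\downarrow0$ fast enough, then $\omega(\delta)=O(\delta^s)$ and $\omega(\delta_m)\asymp\omega(\delta_m^{2s})\asymp\delta_m^s$. Doubling and \eqref{eq:geo} would give $\delta_m^{1/5}=O(\delta_m^{1/4})$, which is false. So even for kernels with finite $T$, the function $q(u)$ need not be of order $\bP(u)/v(1/u)$.
\end{rem}

\begin{rem}[The role of dilations]
Condition \eqref{eq:dini} has the form of Fernique's classical sufficient condition for sample continuity, which is not necessary for general stationary processes. It is necessary here because of the second inequality in \eqref{eq:geo}, whose proof averages over bandwidths.
\end{rem}

\section{Optimality in testing problems}\label{sec:3}

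\subsection{Critical values}

By Theorem~\ref{thm:main}(c), $T(W,\psi)\ge\Lambda(\psi)$ a.s., so every critical value is at least $\Lambda(\psi)$. For the box kernel with $d=2$ this bound is $11/(2\sqrt2)\approx3.89$. The simulated $95\%$ quantiles in \cite[Table 1]{DS18}, for grids of up to $150\times150$ points, lie between $3.02$ and $3.32$. They apply to those grids, but in the continuous model they would lead to rejection with probability one.

\subsection{Optimality against all H\"older classes}

Write $\beta=m+\gamma$, with $m\ge0$ an integer and $0<\gamma\le1$. For a convex set $V$, let $[F]_{\beta,V}$ be the least $L$ such that
\[
\sum_{|i|_1=m}|\partial^iF(y)-\partial^iF(z)|\le L|y-z|^\gamma\qquad\text{for all }y,z\in V.
\]
Let $\mathbb H_{\beta,L}:=\{f:[f]_{\beta,[0,1]^d}\le L\}$. For $V\ni0$ and $0\le k\le d$ define
\[
\cE(V):=\inf\Big\{\int_VF^2:[F]_{\beta,V}\le1,\ F(0)\ge1\Big\},\quad Q_k:=\R^k\times[0,\infty)^{d-k},\quad\cE_k:=\cE(Q_k).
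\]
Thus $\cE_k$ is the least energy of a unit peak on a $k$-dimensional face of the cube. Put
\[
\rho_n:=\Big(\frac{\log n}n\Big)^{\frac\beta{2\beta+d}},\qquad
c_k:=\Big(\frac{2kL^{d/\beta}}{(2\beta+d)\cE_k}\Big)^{\frac\beta{2\beta+d}},\qquad\bar c:=\max_{1\le k\le d}c_k .
\]
The constant $c_*$ of \cite{DS18} is $c_d$.

\begin{theorem}\label{thm:holder}
Fix $\alpha\in(0,1)$. There are level $\alpha$ tests $\phi_n^*$, depending only on $n$, $d$ and $\alpha$, such that the following hold for all $\beta,L>0$ and all $\epsilon_n\to0$ with $\epsilon_n\sqrt{\log n}\to\infty$.
\begin{itemize}
\item[(a)] Every sequence of level $\alpha$ tests $\phi_n$ satisfies
\[
\limsup_{n\to\infty}\ \inf\{\E_f\phi_n:f\in\mathbb H_{\beta,L},\ \norm f_\infty\ge(1-\epsilon_n)\bar c\rho_n\}\le\alpha .
\]
\item[(b)] $\inf\{\E_f\phi_n^*:f\in\mathbb H_{\beta,L},\ \norm f_\infty\ge(1+\epsilon_n)\bar c\rho_n\}\to1$.
\item[(c)] If $\beta\le1$ and $J_n:=[(c_d\rho_n/L)^{1/\beta},1-(c_d\rho_n/L)^{1/\beta}]^d$, then also
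\[
\inf\Big\{\E_f\phi_n^*:f\in\mathbb H_{\beta,L},\ \sup_{J_n}|f|\ge(1+\epsilon_n)c_d\rho_n\Big\}\to1 .
\]
\end{itemize}
\end{theorem}

Part (c) is the conclusion of \cite[Theorem 3.1(b)]{DS18} for $\beta\le1$, obtained without knowing $\beta$.

\begin{rem}
For $\beta\le1$ the infimum defining $\cE(V)$ is attained by $(1-|x|^\beta)_+$. Hence $\cE_k=2^{k-d}\cE_d$ and
\[
\bar c=c_1=(2^{d-1}/d)^{\beta/(2\beta+d)}\,c_d .
\]
For $d\ge3$, peaks on the edges of the cube are therefore strictly harder to detect than interior peaks. The restriction to $J_n$ in \cite{DS18} cannot be dropped.
\end{rem}

\begin{rem}
For $\beta>1$, the class in \cite{DS18} also bounds the derivatives of order at most $m$. Theorem~\ref{thm:holder} holds for that class too, because those derivatives tend to zero uniformly for the alternatives used to prove (a).
\end{rem}

\section{Discussion}\label{sec:4}

Theorem~\ref{thm:test} holds for all kernels, but when $v$ is not doubling we have determined only the growth exponent of $H$. Proposition~\ref{prop:tail} rules out the natural closed form, and we do not know a substitute. It would also be interesting to have extreme value limits for kernels without a regularly varying local structure. Finally, the test $\phi_n^*$ is designed for a short proof, and we make no claim about its performance at moderate $n$.

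\section{Proofs of the main results}\label{sec:5}

\subsection{Some useful concepts}

Constants $C,c>0$ may depend on $d$ and $\psi$ and may change from line to line. Let $\varrho(a,b):=\norm{\psi_a-\psi_b}$. The map $F\mapsto F_a$ is unitary and $\psi_{ab}=(\psi_b)_a$. Hence $\varrho$ and the law of $Z$ are invariant under left multiplication, and every closed $\varrho$-ball of radius $\epsilon\le1$ has measure $v(\epsilon)$. The map $a\mapsto\psi_a$ is continuous in $L_2$.

We use four standard facts; see \cite{LT}. Let $X$ be a centred Gaussian process on a countable set, with variances at most $\sigma^2$, and let $M=\sup X$.
\begin{itemize}
\item[(G1)] Either $M=\infty$ a.s., or $\E\sup|X|<\infty$. In the second case $\E e^{s(M-\E M)}\le e^{s^2\sigma^2/2}$ for $s\ge0$.
\item[(G2)] (Dudley) $\E M\le C\int_0^\infty\sqrt{\log N(\eta)}\,d\eta$, where $N$ is the covering number in the canonical metric.
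\item[(G3)] (Talagrand \cite{Ta87}) If $\E M<\infty$, there is a probability measure $\pi$ on the index set such that $\sup_a\int_0^\infty\sqrt{\log(1/\pi(B(a,\eta)))}\,d\eta<\infty$. Here $B(a,\eta)$ is the ball in the canonical metric.
\item[(G4)] (Slepian) If the variances of a centred Gaussian vector are fixed and its covariances increase, then its joint distribution function increases.
\end{itemize}

In the next two lemmas, $X$ and $X'$ are centred, jointly Gaussian processes on countable sets, with unit variances. We write $q_X(u):=\p(\sup X>u)$. By monotone convergence it suffices to prove both lemmas for finite index sets. The first is essentially due to Ylvisaker \cite{Yl}.

\begin{lem}\label{lem:mono}
The ratio $q_X/\bP$ is nondecreasing. For $u,s\ge0$ we have $q_X(u-s)\le e^{(u+1)s}q_X(u)$.
\end{lem}

\begin{proof}
Remove repeated variables, so that the maximizer is a.s.\ unique. Let $r_{ab}=\E X_aX_b$ and let $\varphi$ be the standard normal density. Conditioning on $X_a$ gives
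\[
q_X(u)=\int_u^\infty\varphi(z)\sum_a\p\big(X_b-r_{ab}X_a\le(1-r_{ab})z\text{ for all }b\big)\,dz .
\]
The sum is nondecreasing in $z$, and hence so is its conditional mean $q_X(u)/\bP(u)$. Therefore $q_X(u-s)/q_X(u)\le\bP(u-s)/\bP(u)$. The last ratio is at most $e^{(u+1)s}$, because $\varphi/\bP\le u+1$ on $(-\infty,u]$.
\end{proof}

\begin{lem}\label{lem:dec}
Let $\rho>0$ and suppose that $\E X_aX'_b\le\rho$ for all $a,b$. Then for $u,u'\ge0$,
\[
\p(\sup X>u,\ \sup X'>u')\le8\,e^{2\rho(u+1)(u'+1)}\,q_X(u)\,q_{X'}(u').
\]
\end{lem}

\begin{proof}
Choose $\sigma,\sigma'>0$ with $\sigma\sigma'=\rho$ and $\sigma(u+1)=\sigma'(u'+1)=:s$. Let $\tilde X,\tilde X'$ be independent copies of $X$ and $X'$. Let $\xi,\xi'$ be standard normal variables, independent of each other and of the processes. Compare the pairs
\[
(X+\sigma\xi,\ X'+\sigma'\xi')\qquad\text{and}\qquad(\tilde X+\sigma\xi,\ \tilde X'+\sigma'\xi).
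\]
Corresponding components have the same law. The cross-covariances are at most $\rho$ in the first pair and equal to $\rho$ in the second. By (G4) and inclusion--exclusion, the probability that both suprema exceed their levels is at least as large for the second pair. Restricting to $\xi,\xi'\ge0$ in the first pair and using Lemma~\ref{lem:mono},
\[
\tfrac14\,\p(\sup X>u,\ \sup X'>u')\le\E\big[q_X(u-\sigma\xi)\,q_{X'}(u'-\sigma'\xi)\big]\le q_X(u)\,q_{X'}(u')\,\E e^{2s\xi_+}.
\]
Finally, $\E e^{2s\xi_+}\le2e^{2s^2}$ and $s^2=\rho(u+1)(u'+1)$.
\end{proof}

The third lemma shows that boundedness alone forces different scales to decorrelate.

\begin{lem}\label{lem:corr}
Suppose that $m_\psi:=\E\sup_K|Z|<\infty$. Then for $a=(t,h)$, $a'=(t',h')$ and each $l$,
\[
\langle\psi_a,\psi_{a'}\rangle^2\le\frac{C\,m_\psi^2}{1+|\log(h_l/h_l')|}.
\]
\end{lem}

\begin{proof}
Assume $h_l\ge h_l'$ and let $N=\lfloor h_l/(2h_l')\rfloor+1$. For $0\le i<N$, obtain $a_i$ and $a_i'$ from $a$ and $a'$ by adding $2ih_l'$ to the $l$-th location coordinate. Then $a_i\in aK$ and $\langle\psi_{a_i},\psi_{a_i'}\rangle=\langle\psi_a,\psi_{a'}\rangle$. The variables $\xi_i:=Z(a_i')$ are independent, since their kernels have essentially disjoint supports.

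Put $\eta_i:=\operatorname{sign}(\xi_i)\,\mathbb I\{|\xi_i|=\max_j|\xi_j|\}$. By symmetry $\E\eta_i\xi_j=0$ for $j\ne i$. Also $\E[Z(a_i)\mid\xi]=\sum_j\langle\psi_{a_i},\psi_{a_j'}\rangle\xi_j$. Hence
\[
m_\psi\ge\Big|\E\sum_i\eta_iZ(a_i)\Big|=|\langle\psi_a,\psi_{a'}\rangle|\ \E\max_i|\xi_i|\ge c\,|\langle\psi_a,\psi_{a'}\rangle|\sqrt{1+\log N}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}

For $j\in\{1,2,\dots\}^d$ and $i\in\mathbb Z^d$, the \emph{cell} of \emph{shape} $j$ and position $i$ is
\[
\{(t,h):\ i_l\le2^{j_l}t_l\le i_l+1,\ \ 1/2\le2^{j_l}h_l\le1\ \text{ for all }l\}.
\]
Its \emph{level} is $k(j):=j_1+\dots+j_d$. Each cell is a left translate of $K$, and $2^{-k}\le r\le2^{d-k}$ on a cell of level $k$. Put $u_k:=g(2^{-k})$. By monotonicity, $I(g)<\infty$ if and only if
\begin{equation}\label{eq:sum}
\sum_k2^kk^{d-1}q(u_k)<\infty .
\end{equation}

\noindent\textbf{Step 1: convergence.} The cells with $0\le i_l<2^{j_l}$ cover $\F$, and at most $2^kk^{d-1}$ of them have level $k$. Such a cell contains a crossing with probability at most $2q(u_{k-d})$. If \eqref{eq:sum} holds, the Borel--Cantelli lemma shows that a.s.\ only finitely many of these cells contain a crossing. On each of them $r$ is bounded away from zero.

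\medskip\noindent\textbf{Step 2: choice of cells.} Suppose now that the series diverges. If $\sup_KZ=\infty$ a.s., every cell contains a crossing and we are done. Otherwise (G1) gives $m_\psi<\infty$ and
\begin{equation}\label{eq:borell}
q(u)\le e^{-(u-m_\psi)^2/2}\qquad(u\ge m_\psi).
\end{equation}
Discard the levels whose term in \eqref{eq:sum} is less than $k^{-2}$; the series still diverges. Since $\log2<1$, \eqref{eq:borell} shows that the remaining large levels satisfy
\begin{equation}\label{eq:uk}
u_k+1\le\sqrt{2k}.
\end{equation}
For large $k$ there are at least $ck^{d-1}$ shapes of level $k$ with $j_1=\max_lj_l$ and $\min_lj_l\ge2$. Let $P$ be a large integer, to be fixed in Step 3. Splitting these shapes into residue classes modulo $P$, we find a set $J$ of them, all congruent modulo $P$ and all satisfying \eqref{eq:uk}, with
\[
\sum_{j\in J}2^{k(j)}q(u_{k(j)})=\infty .
\]

For $j\in J$ keep the cells with $i_l\in\{1,4,7,\dots\}$ and $i_l+2\le2^{j_l}$ for all $l$. There are $\lfloor2^{j_l}/3\rfloor\ge2^{j_l}/6$ choices of $i_l$. The kernels indexed by such a cell $U$ are supported in
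\[
S_U:=\prod_l2^{-j_l}[i_l-1,i_l+2]\subset[0,1]^d,
\]
and $U\subset\F$. Let $E_U:=\{\sup_UZ>u_{k(j)}\}$. This event implies a crossing in $U$. Events belonging to the same shape are independent. If $p_j$ is the sum of their probabilities, then $\sum_{j\in J}p_j=\infty$.

\medskip\noindent\textbf{Step 3: pairs of cells.} Let $U$ and $U'$ have distinct shapes $j,j'\in J$ with levels $k\le k'$. Put $\Delta:=\max_l|j_l-j_l'|$. Then $\Delta\ge P$ and $k'\le k+d\Delta$. By Lemma~\ref{lem:corr}, the covariances between $U$ and $U'$ are at most $\rho:=(C_1/\Delta)^{1/2}$, where $C_1$ depends only on $\psi$. Thus $\rho^2k'\le C_1(k/P+d)$. If $P$ is fixed large enough, then \eqref{eq:uk} gives, for all large $k$,
\[
2\rho(u_k+1)(u_{k'}+1)\le4\rho\sqrt{kk'}\le4k\sqrt{C_1(1/P+d/k)}\le\frac k{4d}.
\]
Lemma~\ref{lem:dec} now yields $\p(E_U\cap E_{U'})\le8e^{k/(4d)}\,\p(E_U)\p(E_{U'})$.

The two events are independent unless the interiors of $S_U$ and $S_{U'}$ meet. Fix $U$ and look only at the first coordinate. The fraction of the chosen cells of shape $j'$ for which the interiors meet is at most
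\[
\frac{2^{j_1'-j_1}+2}{2^{j_1'}/6}\le18\cdot2^{-k/d},
\]
because $j_1,j_1'\ge k/d$. Summing over the chosen cells of shape $j'$, we obtain
\begin{equation}\label{eq:pair}
\sum_{U'}\p(E_U\cap E_{U'})\le\big(1+144\,e^{k/(4d)}2^{-k/d}\big)\,\p(E_U)\,p_{j'} .
\end{equation}
The factor in parentheses tends to $1$ as $k\to\infty$.

\medskip\noindent\textbf{Step 4: conclusion.} Fix $\eta>0$, and take $k_0$ so large that this factor is at most $1+\eta$ for $k\ge k_0$. Let $N$ count the events $E_U$ with level in $[k_0,k_1]$ that occur. By \eqref{eq:pair}, $\E N^2\le\E N+(1+\eta)(\E N)^2$. Also $\E N\to\infty$ as $k_1\to\infty$. Since $\p(N>0)\ge(\E N)^2/\E N^2$, some $E_U$ of level at least $k_0$ occurs with probability at least $1/(1+\eta)$. Let $k_0\to\infty$ and then $\eta\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:geo}}

\noindent\textbf{Step 1: compactness and the bound $C\epsilon^{2d}$.} A point $a$ lies in $B_1$ if and only if $\langle\psi_a,\psi\rangle\ge1/2$. This inner product is at most the norm of $\psi$ on the strip $|x_l-t_l|\le h_l$, which tends to zero uniformly in $t$ as $h_l\to0$. So $h_l$ is bounded below on $B_1$. It is also bounded above, because $B_1$ is invariant under $a\mapsto a^{-1}$. The supports of $\psi_a$ and $\psi$ must meet, so $t$ is bounded. Being closed, $B_1$ is compact.

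The exponential map of $G$, given in each coordinate by $(x,y)\mapsto(x(e^y-1)/y,\,e^y)$, is a diffeomorphism from $\R^{2d}$ onto $G$. Choose $R$ with $B_1\subset\exp\{|X|\le R\}$. Let $a=\exp X\in B_\epsilon$ with $X\neq 0$, and put $N=\lfloor R/|X|\rfloor+1\le2R/|X|$. Then $a^N=\exp(NX)\notin B_1$, so
\[
1<\norm{\psi_{a^N}-\psi}\le N\epsilon .
\]
Hence $|X|\le2R\epsilon$, and $v(\epsilon)\le C\epsilon^{2d}$.

\medskip\noindent\textbf{Step 2: the first inequality in \eqref{eq:geo}.} Let $F$ be the convolution of $\psi$ with a standard mollifier of radius $\delta\le1$. Then $\norm{F-\psi}\le\omega(\delta)$, $\norm{\nabla F}\le C\omega(\delta)/\delta$, and $F$ vanishes outside $[-2,2]^d$. For small $\delta$ and $|a-a_0|\le\delta$, differentiating in $a$ gives
\[
\norm{F_a-F}\le C\delta(\norm F+\norm{\nabla F})\le C(\delta+\omega(\delta)).
\]
As $\omega$ is subadditive and $\omega(2)\ge\sqrt2$, we have $\omega(\delta)\ge c\delta$. So $B_{C\omega(\delta)}$ contains the Euclidean ball of radius $\delta$ about $a_0$.

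\medskip\noindent\textbf{Step 3: the second inequality.} Let $R=\delta^{-1/2}$, and let $\hat\psi$ be the unitary Fourier transform of $\psi$. Choose $l$ to maximize $\tau^2:=\int_{|\xi_l|>R}|\hat\psi|^2$. Splitting the frequencies into $[-R,R]^d$ and its complement gives
\begin{equation}\label{eq:omtau}
\omega(\delta)\le\sqrt d\,(2\tau+\delta^{1/2}).
\end{equation}
If $\tau\le\delta^{1/8}$, then $\omega(\delta)\le C\delta^{1/8}$ and Step 1 gives the claim.

Suppose that $\tau>\delta^{1/8}$, and define $F$ by $\hat F=\hat\psi\,\mathbb I\{|\xi_l|>R\}$. Then $\norm F=\tau$ and $\langle\psi,F\rangle=\tau^2$. Therefore $\langle\psi_a,F\rangle\ge\tau^2/2$ on $B_{\tau/2}$. By compactness of $B_1$ and Plancherel's theorem in $t$,
\[
\frac{\tau^4}4\,v(\tau/2)\le C\int_{[1/C,C]^d}\int_{\R^d}\langle\psi_{(t,h)},F\rangle^2\,dt\,dh\le C\int|\hat F(\xi)|^2\int_{[1/C,C]^d}|\hat\psi(h\xi)|^2\,dh\,d\xi .
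\]
The integral of $|\hat\psi|^2$ along any line parallel to the $l$-th axis is at most $C$. This follows from Plancherel's theorem in $x_l$ and the Cauchy--Schwarz inequality in the other variables, in which $\psi$ has bounded support. Integrating first in $h_l$, we see that the inner integral on the right is at most $C/|\xi_l|$. Thus
\[
v(\tau/2)\le\frac C{R\tau^2}\le C\delta^{1/4}.
\]
Finally, \eqref{eq:omtau} gives $\omega(\delta)\le3\sqrt d\,\tau$. \qed

\subsection{Proof of Proposition~\ref{prop:tail}}

The monotonicity of $H$ is part of Lemma~\ref{lem:mono}.

\medskip\noindent\textbf{Step 1: lower bounds.} The variance of $Z(a)+Z(b)$ is $4-\varrho(a,b)^2$, and $e^{x^2/2}\bP(x)$ is decreasing. So for $u>0$,
\[
\p(Z(a)>u,\ Z(b)>u)\le\p(Z(a)+Z(b)>2u)\le\bP(u)\,e^{-u^2\varrho(a,b)^2/8}.
\]
Take a jointly measurable version of $Z$ and let $S:=\mu\{a\in K:Z(a)>u\}$. From $q(u)\ge\p(S>0)\ge(\E S)^2/\E S^2$ we get
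\begin{equation}\label{eq:low}
\frac1{H(u)}\le C\sup_{a\in K}\int_Ke^{-u^2\varrho(a,b)^2/8}\,d\mu(b).
\end{equation}
The right side is at most $C(v(\epsilon)+e^{-u^2\epsilon^2/8})$ for every $\epsilon\le1$. Given $0<p<\nu(\psi)$, let $\epsilon\to0$ along a sequence with $v(\epsilon)\le\epsilon^p$, and take $u=\epsilon^{-1}\sqrt{8p\log(1/\epsilon)}$. Then $H(u)\ge c\epsilon^{-p}$. This shows that the limit superior in (a) is at least $\nu(\psi)$.

If $v$ is doubling, split the integral in \eqref{eq:low} into dyadic shells. It is at most
\[
v(1/u)\Big(1+\sum_{i\ge0}C^{i+1}e^{-4^i/8}\Big)+\mu(K)e^{-u^2/32}.
\]
Doubling also bounds $v(1/u)$ below by a power of $1/u$. Hence $H(u)\ge c/v(1/u)$.

\medskip\noindent\textbf{Step 2: upper bounds.} Assume $\nu(\psi)<\infty$. Let $u\ge8$ and $\epsilon=4/u$. Comparing the volumes of disjoint balls inside the compact set $KB_1$, we can cover $K$ by at most $C/v(\epsilon/2)$ balls of radius $\epsilon$ centred in $K$. In the same way, each of these balls is covered by at most $v(2\epsilon)/v(\eta/2)$ balls of radius $\eta\le\epsilon$.

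On the ball with centre $a$, write $Z(b)=\langle\psi_a,\psi_b\rangle Z(a)+V(b)$. The process $V$ is independent of $Z(a)$, vanishes at $a$, and has variances at most $\epsilon^2$. Its canonical metric is at most $\varrho$. Let $M\ge0$ be its supremum on the ball. Since $0\le\langle\psi_a,\psi_b\rangle\le1$, the probability that $Z$ exceeds $u$ on the ball is at most
\[
\p(Z(a)_++M>u)\le2\,\E\bP(u-M)\le2\bP(u)\,\E e^{(u+1)M}\le C\bP(u)\,e^{(u+1)\E M},
\]
where the last step uses (G1). Bounding $\E M$ by (G2) and summing over the balls,
\begin{equation}\label{eq:up}
H(u)\le\frac C{v(2/u)}\exp\Big(C\sum_{i\ge0}2^{-i}\sqrt{\log\frac{v(8/u)}{v(2^{-i}/u)}}\Big).
\end{equation}
The sum is $O(\sqrt{\log u})$ because $\nu(\psi)<\infty$, and this completes (a). If $v$ is doubling, the sum is bounded and $H(u)\le C/v(1/u)$.

\medskip\noindent\textbf{Step 3: necessity of doubling.} Suppose that $\nu(\psi)<\infty$ and that $v$ is not doubling. Then $\Delta_n:=\log(v(2^{1-n})/v(2^{-n}))$ is unbounded and is $O(n)$. Given $n_0$, choose $n$ to maximize $2^{-|n-n_0|}\Delta_n$. Then $\Delta_n\ge\Delta_{n_0}$, and $\Delta_m\le2^{|m-n|}\Delta_n$ for all $m$. For $u=2^n$, the logarithm in \eqref{eq:up} equals $\sum_{m=n-2}^{n+i}\Delta_m\le C2^i\Delta_n$. Therefore
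\[
H(u)\,v(1/u)\le C\exp\big(-\Delta_n+C\sqrt{\Delta_n}\big).
\]
This tends to zero when $n_0$ runs through a sequence with $\Delta_{n_0}\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We write $s=\log(1/r)$, so that $\Gamma=\sqrt{2s}$ and $D=(1+s)^{-1/2}\log(e+s)$.

\medskip\noindent\emph{Proof of part} (b). Let $\omega_n=\omega(2^{-n})$, which decreases to $0$. By \eqref{eq:geo}, for large $n$ we have $\log(1/v(\epsilon))\le Cn$ when $\epsilon\ge C\omega_n$, and $\log(1/v(\epsilon))\ge cn$ when $\epsilon\le\omega_n/C$. Hence
\begin{equation}\label{eq:ent}
\int_0^1\sqrt{\log(1+1/v(\epsilon))}\,d\epsilon<\infty
\end{equation}
holds if and only if $\sum_n\sqrt n\,(\omega_n-\omega_{n+1})<\infty$. This is equivalent to $\sum_n\omega_n/\sqrt n<\infty$, and so to \eqref{eq:dini}.

Assume \eqref{eq:ent}. The covering numbers of $K$ are at most $C/v(\eta/2)$, so (G2) gives $m_\psi<\infty$. For $g=\Gamma+m_\psi+1$, \eqref{eq:borell} gives $q(g(r))\le re^{-\sqrt{2s}}$, and so $I(g)<\infty$. Theorem~\ref{thm:test} now controls the small scales. For $\delta>0$, the set $\F\cap\{r\ge\delta\}$ is covered by finitely many cells, on each of which $Z$ is bounded. Thus $T^\star(W,\psi)<\infty$ a.s.

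Conversely, suppose that $Z$ is bounded on some nonempty open set with positive probability. Finitely many left translates of this set cover $K$, so $m_\psi<\infty$ by (G1). Let $\pi$ be the measure given by (G3) for $K$. By Fubini's theorem,
\[
\int_K\pi(aB_\epsilon)\,d\mu(a)\le v(\epsilon).
\]
The function $x\mapsto\sqrt{\log(1+1/x)}$ is convex and decreasing. Averaging the bound in (G3) over $a\in K$ and applying Jensen's inequality therefore gives \eqref{eq:ent}. Since $G$ has a countable base, part (b) follows.

\medskip\noindent\emph{Proof of part} (c). For $x\ge0$, the function $g=\Gamma+xD$ is nonincreasing for small $r$, and only small $r$ matter. We have $g\sim\sqrt{2s}$ and $g^2/2=s+\sqrt2\,x\log s+o(1)$. So $I(g)$ converges if and only if
\begin{equation}\label{eq:c}
\int^\infty s^{\,d-3/2-\sqrt2x}\,H(g(e^{-s}))\,ds<\infty .
\end{equation}
If $x>\Lambda(\psi)$, then $H(g)\le s^{\nu(\psi)/2+o(1)}$ by Proposition~\ref{prop:tail}(a), and \eqref{eq:c} holds.

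If $x<\Lambda(\psi)$, choose $p<\nu(\psi)$ with $p+2d-1>2\sqrt2\,x$, and $u_n\to\infty$ with $H(u_n)\ge u_n^p$. Since $H$ is nondecreasing, the interval $[u_n^2,2u_n^2]$ contributes at least $c\,u_n^{p+2d-1-2\sqrt2x}$ to \eqref{eq:c}. So the integral diverges. Apply Theorem~\ref{thm:test} for all rational $x\ge0$ with $x\neq\Lambda(\psi)$.

\medskip\noindent\emph{Proof of part} (a). If $\omega(\delta)=O(\delta^\theta)$ with $\theta>0$, the first inequality in \eqref{eq:geo} gives $\nu(\psi)\le2d/\theta$. If $\nu(\psi)<p<\infty$, the second gives $\omega(\delta)=O(\delta^{1/(4p)})$. So the stated condition is equivalent to $\nu(\psi)<\infty$.

When it holds, $Z$ is bounded on each cell by (b), and $D$ is bounded away from zero on $[\delta,1]$ for every $\delta>0$. Part (c) then gives $T(W,\psi)<\infty$. When it fails, (c) gives $T(W,\psi)=\infty$.

\medskip\noindent\emph{Proof of part} (d). We have $(\Gamma+xD)^2/2=s+F_x(s)$, where $F_x:=x\Gamma D+x^2D^2/2$. Fix $\eta\in(0,1)$. For large $x$ and all $s\ge0$,
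\[
F_x(s)\ge(1-\eta)\sqrt2\,x\log\max(x,s+e).
\]
Indeed, for $s\le x^{1-\eta/2}$ this follows from $D^2\ge1/(1+s)$, and for larger $s$ from $\Gamma D=\sqrt{2s/(1+s)}\,\log(e+s)$. By Proposition~\ref{prop:tail}, $q(u)\le C(1+u)^pe^{-u^2/2}$ for some $p$ and all $u\ge0$. A union bound over the cells that cover $\F$ gives, for large $x$,
\[
\p(T(W,\psi)>x)\le C\sum_kk^{d-1}(x+k)^p\max(x,ck)^{-(1-\eta)\sqrt2x}\le Cx^{\,p+d+1-(1-\eta)\sqrt2x}.
\]

For the lower bound, take $N=\lceil\exp(x\log^2x)\rceil$ and $h=(1/(2N),1/2,\dots,1/2)$. This bandwidth has $r=1/N$ and provides $N$ independent values of $Z$ in $\F$. At $s=\log N$ we have $F_x(s)\sim\sqrt2\,x\log x$. Therefore
\[
\p(T(W,\psi)>x)\ge\tfrac12\min\big(1,N\bP(\Gamma+xD)\big)=\exp\big(-(\sqrt2+o(1))\,x\log x\big).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{Proof of Theorem~\ref{thm:holder}}\label{app}

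In this appendix constants may depend on $d$, $\beta$, $L$ and $\alpha$. We put $\ell:=\log n$.

\subsection{Localizing the extremal problem}

Taylor's formula and the equivalence of norms on polynomials give the standard interpolation inequality: for a cube $U$ of side $s$ and $|i|_1\le m$,
\begin{equation}\label{eq:interp}
\sup_U|\partial^iF|\le Cs^{-|i|_1}\big(s^{-d/2}\norm F_{L_2(U)}+s^\beta[F]_{\beta,U}\big).
\end{equation}
In particular $\cE([0,1]^d)>0$. The quantity $\cE(V)$ is nondecreasing in $V$, and a wide smooth bump shows that it is finite. Let $\cE_{k,R}:=\cE(Q_k\cap[-R,R]^d)\le\cE_k$.

\begin{lem}\label{lem:cut}
There are $C,\theta>0$ such that, for all large $R$, some function $F$ on $Q_k$ vanishes outside $[-2R,2R]^d$ and satisfies
\[
F(0)=1,\qquad[F]_{\beta,Q_k}\le1,\qquad\int_{Q_k}F^2\le(1+CR^{-\theta})\,\cE_{k,R}.
\]
Consequently $\cE_{k,R}\ge(1-CR^{-\theta})\,\cE_k$.
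\end{lem}

\begin{proof}
Take $F_0$ on $Q_k\cap[-R,R]^d$ with $F_0(0)=1$, seminorm at most $1$, and $\int F_0^2\le(1+1/R)\cE_{k,R}$. For some integer $j\in[1,R-1]$, the shell $\Sigma:=Q_k\cap\{j\le|x|_\infty\le j+1\}$ has $\int_\Sigma F_0^2\le C/R$. Apply \eqref{eq:interp} to cubes of side $R^{-1/(2\beta+d)}$ in $\Sigma$. It follows that all derivatives of $F_0$ of order at most $m$ are bounded on $\Sigma$ by $\eta:=CR^{-\theta}$, where $\theta=\gamma/(2\beta+d)$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-j,j]^d$ and to $0$ outside $[-j-1,j+1]^d$, with derivatives bounded independently of $j$. For $|i|_1=m$, the function $\partial^i(\chi F_0)-\chi\partial^iF_0$ and its gradient are bounded by $C\eta$. So its $\gamma$-H\"older constant is at most $C\eta$.

Let $w:=(\partial^iF_0)_{|i|_1=m}$. We claim that
\[
|\chi(y)w(y)-\chi(z)w(z)|_1\le(1+C\eta)|y-z|^\gamma .
\]
It suffices to consider $y,z\in Q_k\cap[-R,R]^d$. If $z\in\Sigma$, write the difference as $\chi(y)(w(y)-w(z))+(\chi(y)-\chi(z))w(z)$. The case $y\in\Sigma$ is symmetric. If both points lie inside the shell, or both outside, the claim is clear. If $y$ lies inside and $z$ outside, then $|y-z|\ge1$ and the segment joining them meets $\Sigma$. So $|w(y)|_1\le|y-z|^\gamma+C\eta$, which proves the claim.

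Thus $[\chi F_0]_{\beta,Q_k}\le1+C\eta$, and $F(x):=(\chi F_0)((1+C\eta)^{-1/\beta}x)$ has the required properties.
\end{proof}

From now on $R:=\exp(\ell^{1/4})$. Every negative power of $R$ is then $o(\ell^{-1/2})$, and hence $o(\epsilon_n)$. For $k\ge1$, the definition of $c_k$ says that
\begin{equation}\label{eq:ck}
n\delta^2h^d\cE_k=\frac{2k\ell}{2\beta+d}\qquad\text{when }\delta=c_k\rho_n\text{ and }h=(\delta/L)^{1/\beta}.
\end{equation}

\subsection{Proof of part (a)}

Choose $k$ with $c_k=\bar c$. Put $\delta=(1-\epsilon_n)\bar c\rho_n$ and $h=(\delta/L)^{1/\beta}$, and take $F$ from Lemma~\ref{lem:cut}. There are $N\asymp(Rh)^{-k}$ points $t^{(i)}\in[0,1]^k\times\{0\}^{d-k}$ for which the functions $f_i(x):=\delta F((x-t^{(i)})/h)$ have disjoint supports contained in the cube. Each $f_i$ lies in $\mathbb H_{\beta,L}$ and has $\norm{f_i}_\infty\ge\delta$. By \eqref{eq:ck}, the common value $w:=\sqrt n\norm{f_i}$ and the number $N$ satisfy
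\[
w^2=(1-\epsilon_n)^{2+d/\beta}(1+O(R^{-\theta}))\frac{2k\ell}{2\beta+d},\qquad2\log N=\frac{2k\ell}{2\beta+d}+O(\ell^{1/4}).
\]
Hence $w/\sqrt{2\log N}\to1$ and $\sqrt{2\log N}-w\to\infty$.

Under $f=0$, the likelihood ratio of $f_i$ is $e^{w\xi_i-w^2/2}$, with independent standard normal $\xi_i$. By \cite[Lemma 6.2]{DC01}, the two limits above imply that $\E|N^{-1}\sum_ie^{w\xi_i-w^2/2}-1|\to0$. This expectation is an upper bound for $\min_i\E_{f_i}\phi_n-\E_0\phi_n$. \qed

\subsection{Proof of parts (b) and (c)}

\noindent\textbf{Step 1: the test.} Let $n\ge3$. Consider all tuples $(m,M,\lambda,b,t)$ in which
\begin{itemize}
\item $m$ is an integer in $[0,\ell]$;
\item $M$ and $1/\lambda$ belong to $\{e^{i/\ell}:i=0,1,\dots,\lfloor\ell^2\rfloor\}$;
\item $b$ is a power of $2$ in $[1,n]$, and $t\in\{0,1/b,\dots,1\}^d$.
\end{itemize}
For such a tuple and $\gamma\in(0,1]$, put
\[
\mathcal C_\gamma:=\{F:[F]_{m+\gamma,[0,1]^d}\le Md^{-\gamma/2},\ F(t)\ge1\}.
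\]
These sets are convex. They decrease as $\gamma$ increases, because the cube has diameter $\sqrt d$. Let $\mathcal C$ be the union of those $\mathcal C_\gamma$ whose $L_2$ distance from $0$ is at least $\lambda$. Being a nested union, $\mathcal C$ is convex. If it is nonempty, projecting $0$ onto its closure gives a unit vector $\zeta\in L_2([0,1]^d)$ with
\begin{equation}\label{eq:sep}
\langle F,\zeta\rangle\ge\lambda\qquad\text{for all }F\in\mathcal C .
\end{equation}

Give the tuple the weight $w:=\prod_l(1+b\min(t_l,1-t_l))^{-1}$. The sum $\Sigma_n$ of all the weights is $O(\ell^{d+6})$. The test $\phi_n^*$ rejects if, for some tuple with nonempty $\mathcal C$,
\[
\Big|\int\zeta\,dY\Big|>z:=\sqrt{2\log\frac{\Sigma_n}{\alpha w}} .
\]
Since $2\bP(z)\le e^{-z^2/2}$, the test has level $\alpha$.

\medskip\noindent\textbf{Step 2: a suitable tuple.} Let $\delta_0=\bar c\rho_n$, $h=(\delta_0/L)^{1/\beta}$ and $\delta=(1+\epsilon_n/2)\delta_0$. Let $f\in\mathbb H_{\beta,L}$ with $\norm f_\infty\ge(1+\epsilon_n)\delta_0$. By symmetry we may assume that $f(t^*)=\norm f_\infty$ for some $t^*$. Everything below holds for large $n$, uniformly in $f$.

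Write $\beta=m+\gamma$. Take $b\in[R/h,2R/h)$, and let $t$ be a grid point within $1/b$ of $t^*$ in each coordinate. Then
\[
|f(t)-f(t^*)|\le CR^{-\min(\beta,1)}\norm f_\infty .
\]
For $\beta\le1$ this is the H\"older condition, and for $\beta>1$ it follows from \eqref{eq:interp} on a cube of side $h$. Thus $f(t)\ge\delta$. Since $\delta/\delta_0\ge e^{1/\ell}$, we can choose $M$ in its grid with $L/\delta\le Md^{-\gamma/2}\le L/\delta_0=h^{-\beta}$. Then $f/\delta\in\mathcal C_\gamma$.

Let $k$ be the number of coordinates with $\min(t_l,1-t_l)\ge Rh$. Up to permutations and reflections of the coordinates, $V:=([0,1]^d-t)/h$ contains $Q_k\cap[-R,R]^d$. For $F\in\mathcal C_\gamma$, the function $F(t+h\,\cdot)$ is admissible in the definition of $\cE(V)$. By Lemma~\ref{lem:cut},
\[
\norm F^2\ge h^d\cE(V)\ge(1-CR^{-\theta})\,h^d\cE_k .
\]
Take the largest $\lambda$ in its grid whose square does not exceed the right side. Then $\mathcal C_\gamma\subset\mathcal C$.

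\medskip\noindent\textbf{Step 3: the power.} For this tuple, $\int\zeta\,dY$ is normal with variance one. By \eqref{eq:sep} its mean is at least
\[
\sqrt n\,\delta\lambda\ge(1+\epsilon_n/3)\,(n\delta_0^2h^d\cE_k)^{1/2}.
\]
On the other hand, $\log(1/w)\le k\log(1+b)+d\log(1+2R^2)$, so
\[
z^2\le\frac{2k\ell}{2\beta+d}+O(\ell^{1/4}).
\]
If $k\ge1$, then $\bar c\ge c_k$ and \eqref{eq:ck} show that the mean exceeds $z$ by at least $c\,\epsilon_n\sqrt\ell-o(1)$, which tends to infinity. If $k=0$, the mean is at least $c\sqrt\ell$, while $z=O(\ell^{1/8})$. This proves (b).

For (c), take $\delta_0=c_d\rho_n$, so that $J_n=[h,1-h]^d$. Let $t^*$ maximize $|f|$ on $J_n$, and choose the grid point $t$ in $J_n$. Since $\beta\le1$, we have $|f(t)-f(t^*)|\le CR^{-\beta}\delta_0$. Moreover $V$ contains the unit ball, so $\cE(V)=\cE_d$. The rest of the argument applies with $k=d$. \qed

\end{document}
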